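# The Deligne–Simpson problem for the symplectic Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the additive Deligne–Simpson problem for $\mathfrak{sp}_n(\mathbb C)$, for arbitrary adjoint orbits. Symplectic orbits contain an irreducible tuple with sum zero if and only if the corresponding $\mathfrak{gl}_n$-orbits do. We also determine exactly when there is a solution lying in no proper parabolic subalgebra. For the group $Sp_n(\mathbb C)$ we prove the analogue of the first statement for classes without the eigenvalue $-1$, outside a boundary case of dimension at most four.

## 1. Introduction

Given conjugacy classes $O_1,\dots,O_k$ of complex matrices, the additive Deligne–Simpson problem asks whether there are $A_i\in O_i$ with $\sum A_i=0$ and no common proper nonzero invariant subspace. The multiplicative problem asks the same for $M_1\cdots M_k=1$.

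### Previous work

For $GL_n$ both problems are solved. After work of Simpson and Kostov (see [Ko]), Crawley-Boevey solved the additive problem [CB2]. For the multiplicative problem, Crawley-Boevey and Shaw proved that a similar criterion is sufficient [CBS]. Its necessity was proved by Crawley-Boevey and Hubery [CBH] and by Shu [Sh], and again by Hennecart [He].

For other reductive groups, both problems are posed in [He, §6]. For orthogonal and symplectic groups, Simpson [Si] and Lennen [Le] bound the rank of minimal character varieties of given dimension. Lennen notes that little is known about their non-emptiness. There are point counts for generic regular semisimple classes [KNWG]. A different problem, with one isoclinic irregular singularity, is treated in [JY, KW]. Belkale and Kumar [BK] showed that the Horn problem for the *compact* symplectic group reduces to the unitary one. I know of no previous criterion for arbitrary complex orbits in $\mathfrak{sp}_n$, $n\ge4$.

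### Notation

Assume $k\ge3$, adding zero orbits if necessary. A *tuple* is a list $A=(A_1,\dots,A_k)$ of endomorphisms of a vector space with sum zero. It is *irreducible* if it has no proper nonzero invariant subspace. It is *symplectic* if the $A_i$ lie in $\mathfrak{sp}$ of a symplectic form.

Let $\Lambda$ be the lattice of finitely supported integer vectors $u=(n_u;u_{iaj})$, where $1\le i\le k$, $a\in\mathbb C$, $j\ge1$, such that $\sum_{a,j}u_{iaj}=n_u$ for each $i$. Put $\kappa_{iaj}(u)=u_{ia1}+\dots+u_{iaj}$. The *type* $[A]\in\Lambda$ of $k$ matrices, or of their classes, is defined by
$$\kappa_{iaj}([A])=\dim\ker(A_i-a)^j .$$
A *symplectic type* is the type of $k$ orbits in some $\mathfrak{sp}_m$. It determines those orbits. Define $u^*_{iaj}=u_{i,-a,j}$ and
$$u\cdot v=(k-2)n_un_v-\sum u_{iaj}v_{iaj},\qquad p(u)=1+\tfrac12u^2,$$
$$\ell(u)=(k-2)n_u+\sum_{i,j}(-1)^ju_{i0j},\qquad d(u)=p(u)-1+\tfrac12\ell(u).$$

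Throughout, $n\ge2$ is even and $O_1,\dots,O_k\subset\mathfrak{sp}_n$ have type $\alpha$. Let $o_i$ be the number of nilpotent Jordan blocks of odd size in $O_i$. The usual centralizer formulas give
$$\ell(\alpha)=(k-2)n-\sum o_i,\qquad d(\alpha)=\sum\dim O_i-2\dim\mathfrak{sp}_n .$$

Fix a finite symmetric set of values of $a$ containing $0$ and all eigenvalues, and fix $J\ge n+2$. For each $i$, list the pairs $(a,j)$ with $j\le J$, keeping equal $a$ together and $j$ increasing. Attach to $u$ a dimension vector of a star-shaped quiver, with $n_u$ at the centre and the tail sums of the $i$-th list along the $i$-th leg. Then $-u\cdot v$ is the Cartan form of the quiver.

A positive root $u$ is *admissible* if $\sum a\,u_{iaj}=0$. Let $\Sigma$ be the set of admissible positive roots $u$ such that $p(u)>\sum p(u_m)$ whenever $u$ is a sum of two or more admissible positive roots $u_m$.

### Results

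**Theorem 1.** Let $O_i'\subset\mathfrak{gl}_n$ be the $GL_n$-orbit containing $O_i$.

(a) We have $0\in\overline{O_1}+\dots+\overline{O_k}$ if and only if $0\in\overline{O'_1}+\dots+\overline{O'_k}$.

(b) There is an irreducible tuple with $A_i\in O_i$ if and only if there is one with $A_i\in O_i'$, that is, if and only if $\alpha\in\Sigma$.

For reductive groups one often asks only that the solution lie in no proper parabolic [He]. To treat this version, call a vector *effective* if it is a sum of types belonging to $\Sigma$ and of vectors $e_{iaj}$. Here $e_{iaj}$ has entry $-1$ at $(i,a,j)$, entry $+1$ at $(i,a,j+1)$, and all other entries zero. For a symplectic type $\gamma\in\Sigma$ put
$$h(\gamma)=\begin{cases}\infty&\text{if }d(\gamma)>0,\\ 2&\text{if }\gamma^2=\ell(\gamma)=0\text{ and }\gamma\ne\beta+\beta^*\text{ for all effective }\beta,\\ 1&\text{otherwise.}\end{cases}$$

**Theorem 2.** For a symplectic type $\gamma\in\Sigma$, there are exactly $h(\gamma)$ isomorphism classes of irreducible symplectic tuples of type $\gamma$. There is a tuple with $A_i\in O_i$ lying in no proper parabolic subalgebra of $\mathfrak{sp}_n$ if and only if $\alpha$ is a sum of symplectic types $\gamma\in\Sigma$, each used at most $h(\gamma)$ times.

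Now let $\mathcal C_1,\dots,\mathcal C_k\subset Sp_n(\mathbb C)$ be conjugacy classes.

**Theorem 3.** Suppose that no $\mathcal C_i$ has the eigenvalue $-1$, and that at least one of the following holds:

1. the total number of Jordan blocks of odd size with eigenvalue $1$ is not $(k-2)n$;
2. $\sum\dim\mathcal C_i-2\dim Sp_n>4$;
3. the eigenvalues generate a torsion-free group.

Then $M_1\cdots M_k=1$ has an irreducible solution with $M_i\in\mathcal C_i$ if and only if it has one in the corresponding $GL_n$-classes.

Theorems 1 and 2 settle the additive problem in type C completely. Theorem 3 does not cover all multiplicative classes, and Section 8 shows that the equivalence can fail outside its hypotheses.

### Method

We follow the plan that Herrmann, Lorand and Weinstein [HLW] used for isotropic triples, which builds on work of Quebbemann–Scharlau–Schulte and Sergeichuk. One views a symplectic object as a self-dual object attached to a star-shaped quiver. One separates *split* pieces $L\oplus L^*$ from *non-split* pieces, and decides which self-dual types carry a symplectic form. For the tame quiver $\tilde E_6$, they show by normal forms that every self-dual indecomposable of even dimension does.

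Our quivers are in general wild, so we replace normal forms by characteristic polynomials. These form an affine space, in which duality has a fixed point by averaging. The split and non-split pieces then appear as factors. Spectral curves were applied to the type A problem in [We, LL].

## 2. Preliminaries

We use the same letter for a tuple and its type in numerical formulas.

**Crawley-Boevey's theorems.**

**(CB1)** A type is the type of an irreducible tuple if and only if it lies in $\Sigma$ [CB2, Theorem 1].

**(CB2)** If $u+v\in\Sigma$, where $u$ and $v$ are nonzero sums of admissible positive roots, then $u\cdot v\ge2$ [CB1, Theorem 5.6].

**The vectors $e_{iaj}$.** These are admissible simple roots, with $p=0$. Distinct ones have nonnegative product. For a type $u$, the product $u\cdot e_{iaj}\ge0$ counts Jordan blocks of size $j$. If $u$ is a type of rank $n$ with $\kappa(u)\ge\kappa(\alpha)$ entrywise, then
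$$\alpha=u+\sum\big(\kappa_{iaj}(u)-\kappa_{iaj}(\alpha)\big)e_{iaj}.\tag{1}$$
The condition $\kappa(u)\geq\kappa(\alpha)$ describes orbit closures in both $\mathfrak{gl}_n$ and $\mathfrak{sp}_n$. This follows from the Gerstenhaber–Hesselink theorem [CM, §6.2] and Jordan decomposition.

In a symplectic type, nilpotent blocks of each odd size occur in pairs. Hence
$$\kappa_{i0j}\text{ is even whenever }j\text{ is even.}\tag{2}$$

Let $\mathbf 1$ be the zero tuple of rank one, and put $\mathcal F=\{\mathbf 1\}\cup\{e_{i0j}:j\text{ even}\}$. Directly from the definitions,
$$\ell(u)=\sum_{F\in\mathcal F}u\cdot F,\qquad u\cdot u^*\equiv\ell(u)\pmod 2.\tag{3}$$
Also $\ell(e_{i0j})=2(-1)^{j+1}$, and $\ell(e_{iaj})=0$ for $a\ne0$.

**Scott's inequality** [Sc]. For irreducible tuples $X,Y$,
$$X^2\ge-2,\qquad X\cdot Y\ge0\ \text{ if }X\not\cong Y.\tag{4}$$
To see this, let $W$ be the space of linear maps from $X$ to $Y$, and put $\delta_i\phi=Y_i\phi-\phi X_i$. The complex $W\to\bigoplus\operatorname{im}\delta_i\to W$ has Euler characteristic $-X\cdot Y$. Its outer cohomology groups are $\operatorname{Hom}(X,Y)$ and $\operatorname{Hom}(Y,X)^*$.

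By (3) and (4), $\ell(X)\ge0$ for every irreducible $X\ne\mathbf 1$.

**Moduli.** By Hamiltonian reduction, irreducible tuples of type $\beta$ form, modulo conjugation, a symplectic manifold of dimension $2p(\beta)$. Irreducible symplectic tuples of type $\beta$ form one of dimension $d(\beta)$. Either may be empty. By Schur's lemma and rescaling, isomorphic irreducible symplectic tuples are isometric.

## 3. Spectral polynomials

Fix distinct $x_1,\dots,x_k\in\mathbb C$ and put $c_i=\prod_{l\ne i}(x_i-x_l)$. The formula
$$\Phi_A(x)=\sum_iA_i\prod_{l\ne i}(x-x_l)$$
identifies tuples with matrix polynomials of degree at most $k-2$. We have $\Phi_A(x_i)=c_iA_i$.

A *spectral polynomial* of degree $m$ is a polynomial $f=y^m+\sum_{b=1}^mf_b(x)y^{m-b}$ with $\deg f_b\le b(k-2)$. Monic factors of spectral polynomials are spectral. So is the characteristic polynomial $\chi_A=\det(y-\Phi_A(x))$. Put $f^*=(-1)^mf(x,-y)$. An irreducible $f$ with $f^*=f$ is either even in $y$ or equal to $y$.

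Near $(x_i,c_ia)$ we use the coordinates $t=x-x_i$ and $\eta=y-c_ia$. Define $[f]\in\Lambda$ by
$$\kappa_{iaj}(f)=\min\{jr+s:\ t^r\eta^s\text{ occurs in }f\}.$$
This is the local intersection number of $f=0$ with $t=\lambda\eta^j$, for general $\lambda$. Thus $[fg]=[f]+[g]$. If $g$ is irreducible, with smooth projective model $C_g$, then
$$\kappa_{iaj}(g)=\sum_{Q\in C_g,\ x(Q)=x_i}\min(\operatorname{ord}_Qt,\ j\operatorname{ord}_Q\eta).\tag{5}$$

**Lemma 4.** For every tuple $A$ we have $\kappa(\chi_A)\ge\kappa([A])$.

*Proof.* Substitute $t=\lambda\eta^j$. The order of $\chi_A$ is then the length of the cokernel of $y-\Phi_A$ over $\mathbb C[[\eta]]$. Modulo $\eta^j$, this cokernel is $\operatorname{coker}(A_i-a)^j$. ∎

**The spectral construction** [Hi, Be]. Let $C$ be a projective nodal curve with a finite map $x:C\to\mathbb P^1$ and a section $y$ of $x^*\mathcal O(k-2)$. Let $N$ be a line bundle with $H^0(N)=H^1(N)=0$. Then $x_*N\cong V\otimes\mathcal O(-1)$, and multiplication by $y$ is $\Phi_A$ for a tuple $A$ on $V$. Computing cokernels gives
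$$\kappa_{iaj}([A])=\sum_{P\in x^{-1}(x_i)}\dim\mathcal O_{C,P}/(t,\eta^j).\tag{6}$$

Suppose moreover that $C$ has an involution $\iota$ fixing $x$ and negating $y$. Suppose that $N=\mathcal O(\Delta)$, with $\Delta$ disjoint from the nodes, and that
$$\Delta+\iota\Delta=\operatorname{div}\omega,\qquad\iota^*\omega=-\omega,\tag{7}$$
for a rational section $\omega$ of $\omega_C$ which generates $\omega_C$ at the nodes. By duality for finite maps, $\operatorname{Tr}(s\,\iota^*s'\,\omega)$ is a perfect pairing on $x_*N$ with values in $\omega_{\mathbb P^1}=\mathcal O(-2)$. It is therefore a constant nondegenerate form on $V$. It is skew, and $y$ is skew-adjoint for it. So $A$ is symplectic.

**Lemma 5.** Every irreducible spectral polynomial $g$ equals $\chi_A$ for an irreducible tuple $A$ of type $[g]$. If $g$ is even, $A$ can be chosen symplectic.

*Proof.* Take $C=C_g$ and a general line bundle of degree $\operatorname{genus}(C)-1$. The resulting tuple has type $[g]$ by (5) and (6). It is irreducible because $g$ is.

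Suppose that $g$ is even. The form $\omega=y\,dx$ is anti-invariant, so it has even order at the fixed points of $\iota$. Hence (7) has a solution $\Delta$, necessarily of degree $\operatorname{genus}(C)-1$.

We remove sections by an argument of Mumford [Mu]. If $h^0(\Delta)>0$, take a general point $P$. Riemann–Roch gives
$$h^0(\Delta+\iota P)=1+h^0(\iota\Delta-\iota P)=1+h^0(\Delta-P)=h^0(\Delta).$$
So $\Delta+\iota P-P$ also satisfies (7), and its $h^0$ is one less. Repeat until $h^0=0$. ∎

**Lemma 6.** The irreducible spectral polynomials with $[g]=\beta$ form a set of dimension at most $p(\beta)$. The even ones form a set of dimension at most $d(\beta)/2$.

*Proof.* By Lemma 5, these sets lie in the images under $A\mapsto\chi_A$ of the two symplectic manifolds of Section 2. It suffices to recall that the coefficients of $\chi_A$ Poisson commute. Put $A(z)=\sum A_i/(z-x_i)$. For invariant polynomials $P,Q$,
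$$\{P(A(z)),Q(A(w))\}=\frac{\langle A(z)-A(w),[\nabla P(A(z)),\nabla Q(A(w))]\rangle}{w-z}=0,$$
since each gradient commutes with its argument. ∎

Let $\mathcal A$ be the set of spectral polynomials of degree $n$ with $\kappa(f)\ge\kappa(\alpha)$. It is defined by affine linear equations and is stable under $*$. Let $\mathcal A^+$ be its subset of even polynomials. If $f\in\mathcal A$, then $\frac12(f+f^*)\in\mathcal A^+$.

**Proof of Theorem 1(a).** One direction is trivial. For the other, a solution in the closures of the $O_i'$ gives $\mathcal A\ne\emptyset$ by Lemma 4. So there is $f\in\mathcal A^+$.

Write $f$ as a product of even irreducible polynomials and of products $gg^*$ with $g$ irreducible, allowing $g=y$. Realize each factor of the first kind by a symplectic tuple, using Lemma 5. Realize each $gg^*$ by $L\oplus L^*$ with its canonical symplectic form, where $L$ realizes $g$. The orthogonal sum has type $[f]$, so it lies in $\prod\overline{O_i}$. ∎

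## 4. The general even polynomial

In Sections 4 and 5 we assume $\alpha\in\Sigma$. By (CB1) and Lemma 4, $\mathcal A$ and $\mathcal A^+$ are nonempty.

**Lemma 7.** We have $\dim\mathcal A\ge p(\alpha)$ and $\dim\mathcal A^+\ge d(\alpha)/2$.

*Proof.* The conditions at $(i,a)$ say that $t^r\eta^s$ does not occur when
$$s<b_r:=\sum_j\max(\alpha_{iaj}-r,0).$$
Their number is $\sum_rb_r=\sum_j\binom{\alpha_{iaj}+1}2$. The number of free coefficients is $(k-2)\binom{n+1}2+n$. Subtracting all the conditions leaves $\alpha^2/2=p(\alpha)-1$.

The conditions with $r=0$ prescribe the polynomials $f(x_i,y)$. In particular they prescribe $k$ values of $f_1$, which has only $k-1$ coefficients. So one condition is redundant, and $\dim\mathcal A\ge p(\alpha)$.

For even $f$, the conditions at $a$ and $-a$ coincide. At $a=0$ there are $\sum_r\lceil b_r/2\rceil$ conditions. Here $b_r$ is the total size of the nilpotent blocks left after deleting the $r$ largest, so it is odd for exactly $o_i/2$ values of $r$. Therefore
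$$\dim\mathcal A^+\ge\frac{(k-2)(n^2+2n)+2n}4-\frac{\sum\alpha_{iaj}^2+kn+\sum o_i}4=\frac{d(\alpha)}2.\qquad∎$$

For $f\in\mathcal A$, factorization and (1) give a decomposition
$$\alpha=\sum_X\nu_X[X],\qquad\nu_X>0.\tag{8}$$
The *pieces* $X$ are the distinct irreducible factors of $f$ and the vectors $e_{iaj}$ that occur. By Lemma 5 and (CB1), their classes are admissible positive roots. By (4), distinct pieces have nonnegative product. Only finitely many patterns of types and multiplicities are possible. So on each of $\mathcal A$ and $\mathcal A^+$, one pattern holds generically.

**Lemma 8.** For general $f\in\mathcal A^+$, every piece satisfies $\ell(X)\ge0$.

*Proof.* First take a general $g\in\mathcal A$. By Lemmas 6 and 7, its pieces satisfy $p(\alpha)\le\sum p(X)$. Since $\alpha\in\Sigma$, its decomposition is trivial. Thus $g$ is irreducible and $[g]=\alpha$.

Let $g^+$ be the even part of $g$. Then $g^+(x,0)=g(x,0)\ne0$. For even $j$, consider a monomial $t^r\eta^s$ of $g$ at $(i,0)$ with $jr+s=\kappa_{i0j}(\alpha)$. By (2), $s$ is even, so this monomial survives in $g^+$.

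Hence neither $y$ nor any $e_{i0j}$ with $j$ even is a piece of $g^+$. This is an open condition on $\mathcal A^+$. All other possible pieces have $\ell\ge0$. ∎

Let $\Gamma$ be the graph whose vertices are the pieces of $f$, with $X\cdot Y$ edges between distinct $X$ and $Y$.

**Proposition 9.** We have $\dim\mathcal A^+=d(\alpha)/2$. For general $f\in\mathcal A^+$, one of the following holds.

(I) The polynomial $f$ is irreducible and $[f]=\alpha$.

(II) All $\nu_X=1$ and all $\ell(X)=0$. The graph $\Gamma$ is a cycle of even length, possibly a double edge, and $*$ acts on it as the half-turn.

*Proof.* Let $S$ run over the even irreducible factors of $f$, and $L$ over the other irreducible factors. The latter come in dual pairs. Lemmas 6 and 7 give
$$d(\alpha)\le2\dim\mathcal A^+\le\sum_Sd(S)+\sum_Lp(L)\le w:=\sum_S\nu_Sd(S)+\sum_L\nu_Lp(L).\tag{9}$$
On the other hand, the definition of $d$ gives
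$$d(\alpha)-w=\Big(p(\alpha)-1-\sum_X\nu_Xp(X)\Big)+\sum_S\nu_S+\frac12\sum_{X\text{ not an }S}\nu_X\ell(X).\tag{10}$$

If (8) is trivial, we are in case (I), and (9) consists of equalities.

Otherwise the three terms of (10) are nonnegative, by $\alpha\in\Sigma$ and Lemma 8. So they vanish, and (9) again consists of equalities. Thus there is no factor $S$, all $\ell(X)=0$, and $\nu_X=1$ whenever $p(X)>0$. In particular, $*$ fixes no piece.

Let $(\ ,\ )$ be the Cartan form of $\Gamma$. Since $\nu_X=1$ whenever $p(X)>0$, expanding $\alpha^2$ gives
$$p(\alpha)=1-\tfrac12(\nu,\nu)+\sum\nu_Xp(X).$$
Hence $(\nu,\nu)=0$. For the same reason, (CB2) gives $(\nu',\nu-\nu')\le-2$ whenever $0<\nu'<\nu$.

It follows that $\Gamma$ is connected and that $\nu$ pairs nonpositively with every vertex. As $(\nu,\nu)=0$, the vector $\nu$ is a positive radical vector. So $\Gamma$ is an extended Dynkin graph. The same inequality shows that $\nu$ is its minimal imaginary root.

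By (3), $X\cdot X^*$ is even, so $*$ never exchanges the ends of a simple edge. An involution of a finite tree fixes a vertex or exchanges the ends of an edge. The same holds for a reflection of a cycle of length at least three. Only case (II) remains. ∎

In case (I), Lemma 5 proves Theorem 1(b). In case (II), the construction used for Theorem 1(a) gives only split solutions. We obtain an irreducible solution by gluing around the cycle.

## 5. The cycle

### The surface

Start with the total space of $\mathcal O(k-2)$. Over each point $(x_i,c_ia)$ blow up $J$ times, always at the point lying on the strict transform of the fibre $x=x_i$. Call the result $\mathbb S$. The involution $\iota:y\mapsto-y$ lifts to $\mathbb S$.

Let $E_j=E_{iaj}$ be the strict transform of the $j$-th exceptional curve. Along $E_j$, the functions $t$ and $\eta$ have orders $j$ and $1$. The function $\rho_j=t/\eta^j$ is a morphism to $\mathbb P^1$ near the exceptional chain. It is a coordinate on $E_j$ and is constant on each other $E_l$. At $E_j\cap E_{j+1}$, local coordinates are $(\rho_j,\rho_{j+1}^{-1})$.

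A spectral polynomial $g$ has order $\kappa_{iaj}(g)$ along $E_j$. So the multiplicities of its successive strict transforms at the centres are the entries of $[g]$. Consequently our form $u\cdot v$ computes the intersection numbers of these strict transforms and of the $E_{iaj}$, $j<J$. The class of $E_{iaj}$ is $e_{iaj}$.

Let $g\ne y$ be an irreducible factor of $f$ with $\ell([g])=0$. Then

$$\iota\text{ has no fixed point on the strict transform of }g=0.\tag{11}$$

Indeed, by (3) this curve misses the strict transform of $y=0$ and every $E_{i0j}$ with $j$ even. It also misses all $E_j$ with $j>n$. For odd $j\le n$, the involution negates $\rho_j$ on $E_{i0j}$. So its fixed points there lie on the curves just excluded.

### The nodal curve

Assume case (II). The pieces form a cycle of curves on $\mathbb S$, meeting transversally at distinct points. For length at least four, this follows from the intersection numbers. For length two it follows from (11), since the two intersection points are exchanged by $\iota$.

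Let $C_1,\dots,C_{2r}$ be the smooth models of the factors of $f$, in cyclic order. The cycle marks two distinct points $Q_m^\pm\in C_m$. On $\mathbb S$, the points $Q_m^+$ and $Q_{m+1}^-$ either coincide or are joined by a chain of exceptional pieces. In both cases they have the same $(x,y)$.

Glue $Q_m^+$ to $Q_{m+1}^-$ for all $m$ modulo $2r$. This gives a nodal curve $C$ carrying $x$, $y$ and $\iota$, with $\iota Q_m^\pm=Q_{m+r}^\pm$.

**Lemma 10.** For this curve, the right side of (6) equals $\kappa_{iaj}(\alpha)$.

*Proof.* Consider a node $P$ over $(x_i,c_ia)$, with branches $Q,Q'$. Let $\mu,\mu'$ be their contributions to (5). The ideal $(t,\eta^j)$ lies in $I=\mathfrak m_Q^\mu\oplus\mathfrak m_{Q'}^{\mu'}$, which has colength $\mu+\mu'-1$ in $\mathcal O_{C,P}$. It contains the ideal $(t-\lambda\eta^j)$, which has colength $\mu+\mu'$.

By Nakayama's lemma, $(t,\eta^j)=I$ exactly when $t$ and $\eta^j$ span the two-dimensional space $I/\mathfrak m_PI$. This happens exactly when $\rho_j(Q)\ne\rho_j(Q')$, that is, when $E_{iaj}$ belongs to the chain joining $Q$ to $Q'$.

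Each exceptional piece belongs to exactly one chain. So (6) equals $\kappa_{iaj}(f)-1$ if $e_{iaj}$ is a piece, and $\kappa_{iaj}(f)$ otherwise. By (8), this is $\kappa_{iaj}(\alpha)$. ∎

### Proof of Theorem 1(b) in case (II)

For $1\le m\le r$, choose a rational form $\omega_m$ on $C_m$ with simple poles at $Q_m^\pm$, allowing poles elsewhere. Prescribe residue $1$ at $Q_m^+$. At $Q_m^-$, prescribe residue $-1$ if $m>1$ and residue $+1$ if $m=1$. Put $\omega_{m+r}=-\iota^*\omega_m$.

The two residues at each node are opposite. So these forms define an anti-invariant rational section $\omega$ of $\omega_C$ which generates it at the nodes. Its divisor $Z_m$ on $C_m$ has degree $2g_m$, where $g_m$ is the genus of $C_m$.

For $m\le r$, choose a divisor $\Delta_m$ of degree $g_m$ in a general class, avoiding the nodes. Put $\Delta_{m+r}=\iota(Z_m-\Delta_m)$. Then $\Delta=\sum\Delta_m$ satisfies (7), and $h^0(\Delta_m-Q_m^\pm)=0$ for all $m$. The line bundle $N=\mathcal O(\Delta)$ has $\chi(N)=2r-2r=0$.

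*The bundle $N$ has no sections.* A section vanishing at one node vanishes on both adjacent components, and hence everywhere. So if $s\ne0$ is a section, then $s\,\iota^*s\,\omega\in H^0(\omega_C)$ has a nonzero residue $R_m$ at each $Q_m^+$. The residue theorem on each component gives $R_{m+1}=R_m$. Anti-invariance gives $R_{m+r}=-R_m$. This is a contradiction.

The spectral construction now gives a symplectic tuple $A$ on a space $V$. It has type $\alpha$ by Lemma 10.

*The tuple $A$ is irreducible.* Let $U\subset V$ be a proper nonzero invariant subspace. Since $f$ is squarefree, the saturated subsheaf $U\otimes\mathcal O(-1)$ equals $x_*N_{C'}$ for a proper nonempty union of components $C'$. Here $N_{C'}\subset N$ is the sheaf of sections supported on $C'$. This forces $\chi(N_{C'})=0$. But
$$\chi(N_{C'})=\#\{\text{components of }C'\}-\#\{\text{nodes of }C\text{ lying on }C'\}<0 .$$

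So $\alpha\in\Sigma$ implies that an irreducible symplectic solution exists. The other implications follow from (CB1). ∎

## 6. Proof of Theorem 2

A symplectic tuple lies in no proper parabolic exactly when it has no nonzero invariant isotropic subspace. In that case every invariant subspace is nondegenerate, so the tuple is an orthogonal sum of irreducible symplectic tuples. These are pairwise non-isomorphic, because the graph of $\sqrt{-1}$ times an isometry between two of them would be isotropic. Conversely, the invariant subspaces of such a sum are its partial sums, which are nondegenerate.

So the second assertion follows from the first and (CB1). We prove the first with $\gamma=\alpha$.

If $d(\alpha)>0$, it follows from Theorem 1(b). If $d(\alpha)=0$, then $\alpha^2=-\ell(\alpha)\in\{0,-2\}$. When $\alpha^2=-2$, the solution is unique by (4). It remains to treat $\alpha^2=\ell(\alpha)=0$. Then $\mathcal A^+$ is a single point $f$, by Proposition 9.

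**Which case occurs.** In case (II), half of the cycle gives an effective $\beta$ with $\alpha=\beta+\beta^*$. Conversely, such a $\beta$ gives by (CB1) a tuple $B$ of rank $n/2$ with $\kappa([B])\ge\kappa(\beta)$. Then $f=\chi_B\chi_B^*$ is reducible. We must therefore find exactly two solutions in case (I) and exactly one in case (II).

**The curve.** The form $dx\wedge dy/\prod(x-x_i)$ has no zeros or poles on $\mathbb S$ outside the strict transforms of the fibres $x=x_i$. Our curves miss these fibres. By adjunction, the strict transform of a factor $g$ has arithmetic genus $p([g])$.

In case (I), let $C$ be the strict transform of $f=0$. It has arithmetic genus one, and $\iota$ acts freely on it by (11). A singular point would be unique and hence fixed. So $C$ is an elliptic curve and $\iota$ is a translation.

In case (II) all $p(X)=0$. So the curve $C$ of Section 5 is a cycle of smooth rational curves.

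**Every solution comes from $C$.** Let $A$ be an irreducible symplectic tuple of type $\alpha$ on $V$. Then $\chi_A=f$ by Lemma 4. So $V\otimes\mathcal O(-1)$ defines a torsion-free sheaf $N$ of rank one on the reduced curve $f=0$. If $e_{iaj}$ is not a piece, then at $(x_i,c_ia)$ we have
$$\dim N/(t,\eta^j)N=\kappa_{iaj}(\alpha)=\kappa_{iaj}(f)=\dim N/(t-\lambda\eta^j)N .$$
Hence multiplication by $1/(\rho_j-\lambda)$ preserves $N$ near that point.

These functions, together with $t$ and $\eta$, embed the part of $C$ lying over a neighbourhood of that point. Away from the contracted chains this follows from the coordinates on $\mathbb S$. Near a contracted chain $E_j+\dots+E_{j'}$, the functions $\rho_{j-1},\eta,\rho_{j'+1}^{-1}$ generate the ideal of the chain, where $\rho_0=t$. Their ratios are $(\rho_j:1:\rho_j^{-1})$ if $j=j'$. Otherwise they are $(\rho_j:1:0)$ on $E_j$ and $(0:1:\rho_{j'}^{-1})$ on $E_{j'}$. So the two branches of $C$ map to smooth germs with distinct tangents, and the node is embedded.

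Thus $N$ is an $\mathcal O_C$-module, with $H^0(N)=H^1(N)=0$.

**Case (I).** Here $N=\mathcal O(\Delta)$ is a nontrivial line bundle of degree zero, and its class is equivalent to the isomorphism class of $A$. Every form on $\mathbb C(C)$ over $\mathbb C(x)$ for which $y$ is skew-adjoint is a trace form as in Section 3. So $A$ is symplectic exactly when (7) holds for some $\omega$.

Two anti-invariant forms differ by a function on $C/\iota$. Hence the classes satisfying (7) form one fibre of the norm map
$$\operatorname{Pic}^0C\to\operatorname{Pic}^0(C/\iota),$$
which is an isogeny of degree two. This fibre does not contain the trivial class, because the holomorphic form on $C$ is $\iota$-invariant. So there are exactly two solutions.

**Case (II).** Irreducibility gives $\chi(N_{C'})\le-1$ for every proper nonempty subcurve $C'$. Apply this to a component $C_m$ and to the union of the other components. The two Euler characteristics add up to minus the number of nodes on $C_m$ at which $N$ is locally free. So both equal $-1$, and $N$ is a line bundle of degree zero on each component.

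Such bundles form the group $\mathbb C^*$, on which the half-turn acts trivially. Self-duality gives $N\otimes\iota^*N\cong\omega_C\cong\mathcal O_C$. As $N$ is nontrivial, it is the unique element of order two. So there is at most one solution, and Theorem 1(b) provides one. ∎

## 7. Proof of Theorem 3

Write each eigenvalue $z$ as $e^{2\pi\sqrt{-1}\,a(z)}$, with $a(z^{-1})=-a(z)$. This is possible because $z\neq-1$. Under hypothesis 3, choose $a$ to be a homomorphism on the group generated by the eigenvalues.

Taking these logarithms turns the $\mathcal C_i$ into orbits $O_i\subset\mathfrak{sp}_n$ with the same Jordan blocks. Let $\alpha$ be their type. We index the types of multiplicative solutions by the same logarithms. Inequality (4) holds for irreducible multiplicative solutions as well [Sc].

Define $\Sigma^\times$ like $\Sigma$, with admissibility replaced by $\sum a\,u_{iaj}\in\mathbb Z$. By [CBH, Theorem 1.1], a type has an irreducible multiplicative $GL$-solution exactly when it lies in $\Sigma^\times$.

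Assume $\alpha\in\Sigma^\times$. Then $\alpha\in\Sigma$, so Theorem 1 gives an irreducible symplectic tuple $A$ of type $\alpha$. Consider the system
$$Y'=\sum_i\frac{A_i}{x-x_i}\,Y .$$
No two eigenvalues of $A_i$ differ by a nonzero integer. So the monodromy is a symplectic solution with $M_i\in\mathcal C_i$. For the same reason, every endomorphism of the local system extends holomorphically to $\mathbb P^1$. It is then constant and commutes with the $A_i$. Hence the monodromy has scalar centralizer.

Under hypothesis 3 the monodromy is already irreducible. An invariant subspace gives a subbundle of the trivial bundle whose degree is, up to sign, a sum of exponents $a(z)$. The corresponding eigenvalues have product $1$, so the degree is zero. The subbundle is therefore constant and invariant under $A$.

For hypotheses 1 and 2, **suppose that every symplectic solution is reducible.** We show that $\ell(\alpha)=0$ and $d(\alpha)\le4$.

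### A dimension inequality

Each conjugacy class in $GL_n$ carries a two-form $\varpi$, given up to a sign convention by
$$\varpi([X,M],v)=\tfrac12\operatorname{tr}X(M^{-1}v+vM^{-1}).$$
The solutions of $M_1\cdots M_k=1$ in fixed classes carry a two-form $\Omega$. It is the sum of the forms $\varpi(M_i)$ and of terms $\pm\frac12\operatorname{tr}(g^{-1}dg\wedge dg'\,g'^{-1})$, where $g,g'$ are products of the $M_i$.

We use two standard facts [GHJW, AMM, Bo]. The form $\Omega$ is basic for simultaneous conjugation. On the smooth variety of $Sp$-solutions with scalar centralizer, its kernel is the tangent space to the orbit, so its rank is $d(\alpha)$.

**Lemma 11.** Let $M(s)$ be a holomorphic family in one $GL_n$-class, contained in a parabolic subgroup $P$. Suppose that its Levi projection $\bar M(s)$ also stays in one class. Then $\varpi(M)=\varpi(\bar M)$.

*Proof.* Conjugating by a family $g(s)\in P$ changes both sides by the same traces of products of block triangular matrices. So we may make such conjugations freely.

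Let $\xi_1,\xi_2,\dots$ be the roots of the minimal polynomial, with multiplicity, and put $F_q=\operatorname{im}\prod_{l\le q}(M-\xi_l)$. On a dense open set the flag $F$ stays in one $P$-orbit. Locally there, we may make it constant.

If $[X,M]$ is tangent to the family, then $X$ preserves $F$. If $v$ is tangent to the family, then $M^{-1}v$ and $vM^{-1}$ send $F_{q-1}$ into $F_q$. Hence $\varpi(M)=0$.

This proves the lemma when $\bar M$ is central. In other words, $\varpi$ vanishes on any family in one class that preserves a fixed flag and acts by fixed scalars on its quotients. In general, once $F$ is constant, each block of $\bar M$ is such a family for the flag induced by $F$. So $\varpi(\bar M)=0$ as well. ∎

For each symplectic solution choose a maximal invariant isotropic subspace $U$. Then $U^\perp/U$ is an orthogonal sum of irreducible symplectic solutions $S$. The other composition factors come in pairs $L,L^*$, with $L$ a factor of $U$. From now on these factors are listed with repetition.

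There are finitely many possible lists of types. So some smooth family of solutions with such composition series, with factors of constant types, maps submersively to the solutions with scalar centralizer. Locally we conjugate the composition series to a constant flag. By Lemma 11, $\Omega$ is then the sum of the forms of the factors.

The form of $S$ has rank at most $d(S)$. The forms of $L$ and $L^*$ are both pulled back from the moduli space of $L$. Therefore
$$d(\alpha)\le w:=\sum_Sd(S)+\sum_{\{L,L^*\}}2p(L).\tag{12}$$

### The numerical argument

By (1), $\alpha$ is the sum of the composition factors and of some vectors $e_{iaj}$. Call all of these the *summands*. We record five facts.

- We have $\sum p(X)\le p(\alpha)-1$, summed over all summands, because $\alpha\in\Sigma^\times$.
- We have $\alpha\cdot X\ge0$ for each summand and each $X\in\mathcal F$, by (4) applied to an irreducible $GL$-solution. In particular $\ell(\alpha)\ge0$.
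- A summand with $p>0$ has nonnegative product with all summands and all members of $\mathcal F$. This applies to $S$ when $d(S)>0$, since $d(S)\le2p(S)$.
- Each member of $\mathcal F$ occurs an even number of times. For $\mathbf 1$ this holds because it is not symplectic, and for the others by (2).
- **(H)** If $n_u,n_v>0$ and $u^2,v^2\ge0$, then $u\cdot v\ge0$, with equality exactly when $u,v$ are proportional and of square zero. Indeed, the form is negative definite in rank zero, and we apply this to $n_vu-n_uv$.

**Case 1: some $S_0$ has $d(S_0)>0$.** Call *blocks* the classes $S$ with $d(S)>0$ and the classes $L+L^*$ with $p(L)>0$. Let $H$ be their sum, and let $Z=\alpha-H$ be the sum of the remaining summands.

If $F\in\mathcal F$ does not occur in $Z$, then $F\cdot Z\ge0$. Otherwise it occurs at least twice, and $F\cdot Z\ge-F\cdot H$. So $\ell(Z)\ge-\frac12H\cdot Z$, which gives
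$$d(\alpha)-d(H)=\tfrac12\big(\alpha\cdot Z+H\cdot Z+\ell(Z)\big)\ge\tfrac12\alpha\cdot Z+\tfrac14H\cdot Z .$$
Next, summing over unordered pairs of blocks,
$$d(H)-w=\sum_{B<B'}B\cdot B'+\sum_{\text{blocks }L+L^*}\big(L\cdot L^*+\ell(L)-2\big).$$
Each number $L\cdot L^*+\ell(L)$ is even and nonnegative. If $S_0\cdot L>0$, the term $S_0\cdot(L+L^*)\ge2$ compensates for the $-2$. If $S_0\cdot L=0$, then by (H) $L$ is proportional to $S_0$ and $\ell(S_0)=2d(S_0)>0$. So $\ell(L)>0$, and the bracket is nonnegative. Thus $d(H)\ge w$.

By (12), $\alpha\cdot Z=H\cdot Z=0$, so $Z^2=0$. If $Z\ne0$, then $n_Z>0$, and (H) gives $\alpha^2=0$. Then $p(\alpha)=1\le p(S_0)$, a contradiction. If $Z=0$, all summands have $\ell\ge0$, and identity (10) gives $d(\alpha)>w$. This contradicts (12). So Case 1 does not occur.

**Case 2: all $d(S)=0$.** Then
$$d(\alpha)\le w\le\sum p(X)\le p(\alpha)-1=d(\alpha)-\tfrac12\ell(\alpha).$$
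Hence $\ell(\alpha)=0$. The summands with $p>0$ form dual pairs $X_1,\dots,X_{2r}$, and $\sum p(X_m)=d(\alpha)$. Put $H=\sum X_m$ and $Z=\alpha-H$. Expanding $\alpha^2=2d(\alpha)$ gives
$$\sum_{m<m'}X_m\cdot X_{m'}+\tfrac12(H\cdot Z+\alpha\cdot Z)=2r.\tag{13}$$

If $r=0$, then $d(\alpha)=0$. If $r=1$, then $(X_1-X_2)^2\le0$ gives $X_1^2\le X_1\cdot X_2\le2$, so $d(\alpha)\le4$.

Let $r\ge2$. Join $m$ to $m'$ when $X_m\cdot X_{m'}>0$. By (H) this graph is complete multipartite. It has at most $2r$ edges and a fixed-point-free involution. If it has any edge, it must therefore be $K_{2,2}$. Then all $X_m^2=0$, and $d(\alpha)=4$.

If it has no edge, the $X_m$ are proportional and of square zero. Their types are then self-dual, and $d(\alpha)=2r$. By (H), $X_m\cdot\alpha>0$. This product is even: $\ell(\alpha)=0$ excludes nilpotent blocks of even size, so all $\alpha_{i0j}$ are even, as is $n$, and the other terms pair up.

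Now (13) forces $X_m\cdot Z=2$ and $\alpha\cdot Z=0$. Choose a summand $R$ of $Z$ with $X_1\cdot R>0$. It occurs at most twice, and $X_m\cdot R\ge1$ for all $m$. So
$$0=\alpha\cdot R\ge2r-4 .$$
Thus $d(\alpha)\le4$ in all cases, which proves Theorem 3. ∎

## 8. Limits of the comparison with $GL_n$

In the multiplicative examples, $a,b,c$ are general and the classes are semisimple classes in $Sp_4$.

**The eigenvalue $-1$.** Take eigenvalues $(a^{\pm1},1,1)$, $(b^{\pm1},1,1)$ and $(c^{\pm1},-1,-1)$. The type is a real root. An admissible decomposition would consist of two vectors of rank two. One of them would have a scalar class and so would not be a root. Hence there is an irreducible $GL_4$-solution. There is none in $Sp_4$, since $\sum\dim\mathcal C_i=18<20$.

**The boundary case.** Take eigenvalues $(a^{\pm1},1,1)$, $(b^{\pm1},1,1)$ and $(-a^{\pm1},-b^{\pm1})$. Here $\ell=d=0$ and $p=1$. The type is an imaginary root. A smaller imaginary root in an admissible decomposition would have rank three and all multiplicities one, and its complement is not admissible. So there is an irreducible $GL_4$-solution.

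For a symplectic solution, let $P$ be the spectral projection of $M_1$ for $a$, and let $P_\pm$ be those of $M_2$ for $b^{\pm1}$. Put $u=\operatorname{tr}PP_+$ and $v=\operatorname{tr}PP_-$. Then $\det(1-M_1M_2)$ is a nonzero constant times $(1-u-v)^2$, and
$$\operatorname{tr}M_1M_2=\text{const}+(a-1)(b-1)\Big(\big(1+\tfrac1{ab}\big)u-\big(\tfrac1a+\tfrac1b\big)v\Big).$$
So at most two pairs $(u,v)$ occur.

Two pairs are realized by split solutions $L\oplus L^*$, where $M_1,M_2,M_1M_2$ have eigenvalues $(a,1)$, $(b^{\epsilon},1)$, $(-a,-b^{\epsilon})$ on $L$, for $\epsilon=\pm1$. These have $v=0\ne u$ and $u=0\ne v$. Hence $uv=0$ for every solution. This means that an eigenvector of $M_1$ and one of $M_2$, both with eigenvalue different from $1$, are orthogonal. Their span is invariant. So no symplectic solution is irreducible.

**Orthogonal Lie algebras.** Three regular nilpotent orbits have an irreducible solution in $\mathfrak{gl}_3$, since their type is the minimal imaginary root of $\tilde E_6$. In $\mathfrak{so}_3\cong\mathfrak{sl}_2$, three nilpotent elements with sum zero are proportional. So Theorem 1(b) fails for $\mathfrak{so}_3$.
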